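\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title{On the mean square of the error term in the circle problem for Penrose and multigrid tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1922, Cram\'er determined the mean square of the error term in the Gauss circle problem. We prove the corresponding formula for the vertices of every rhombic Penrose tiling, about every centre. The error term $E(R)$ has order exactly $R^{1/2}$ in mean square, and $R^{-1/2}E(R)$ has a limiting distribution with unbounded support. We also prove $E(R)\ll R^{13/20+\varepsilon}$, improving the exponent $2/3$ of Haynes and Lutsko. In answer to their question about generalizations, the mean square formula and the upper bound are proved for all de Bruijn multigrid tilings under a Diophantine condition whose exponent cannot be increased.
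\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $V$ be a discrete subset of the plane of density $\rho$. The circle problem for $V$ asks for the size of
$$E(R):=\#\{p\in V:|p|\le R\}-\pi\rho R^2 .$$

For $V=\Z^2$ one expects $E(R)\ll R^{1/2+\varepsilon}$. Sierpi\'nski's exponent $2/3$ has been lowered many times, for example to $13/20+\varepsilon$ by Hua \cite{Hua} and to $131/208+\varepsilon$ by Huxley \cite{Hux}. Hardy \cite{Har} proved that $R^{-1/2}E(R)$ is unbounded. Cram\'er \cite{Cr} showed that $\int_0^TE^2(R)\,dR\sim CT^2$, so that the expected exponent is correct on average. Heath-Brown \cite{HB} proved that $R^{-1/2}E(R)$ has a limiting distribution, and Bleher \cite{Bl} extended this to shifted ovals.

These results depend on an expansion of $E(R)$ over the dual lattice. For a quasicrystal such as a Penrose tiling the frequencies are dense in the plane, and the natural bounds for their amplitudes are not even locally summable. In this paper we obtain analogues of the theorems of Cram\'er, Heath-Brown, Hardy and Hua for such sets.

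\subsection{Multigrid tilings}

Let $n\ge2$, and let $g_1,\dots,g_n$ and $v_1,\dots,v_n$ be vectors in $\R^2$ such that
$$\det(g_i,g_l)\det(v_i,v_l)>0\qquad(i\ne l).$$
For $\gamma\in\R^n$ the lines $g_l\cdot z+\gamma_l\in\Z$ form a \emph{multigrid}. It is \emph{regular} if no three lines are concurrent. To each mesh, that is, each component of the complement of the lines, attach the point
\begin{equation}\label{vertex}
\sum_{l=1}^n\lfloor g_l\cdot z+\gamma_l\rfloor v_l\qquad(z\text{ in the mesh}).
\end{equation}
For a regular multigrid this is a bijection from the meshes onto the vertices of an edge-to-edge tiling by the parallelograms spanned by pairs $v_i,v_l$. See de Bruijn \cite{dB1,dB2} and G\"ahler and Rhyner \cite{GR}.

Let $\X=\X(g,v)$ consist of all translates of these vertex sets and all their limits under convergence on bounded sets. As $\X$ is translation invariant, nothing is lost by centring our discs at the origin. The map $Bz=\sum_l(g_l\cdot z)v_l$ has positive determinant by the Cauchy--Binet formula, and every $V\in\X$ has density
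\begin{equation}\label{density}
\rho=\frac1{\det B}\sum_{i<l}|\det(g_i,g_l)|.
\end{equation}
We write $\X_n$ for the symmetric family, in which $g_l=v_l=e^{\pi il/n}$. Up to rotation and scaling, $\X_5$ contains all rhombic Penrose tilings \cite{dB1} and $\X_4$ contains the Ammann--Beenker tilings \cite{Be}.

Counting tiles along the circle gives $E(R)\ll R$. For Penrose tilings Haynes and Lutsko \cite{HL} gave the bound
\begin{equation}\label{HLbound}
E(R)\ll R^{2/3}(\log R)^{2/3}
\end{equation}
(see Remark \ref{gap} on its proof). They asked how far this can be generalized, noting that their argument is tied to the particular lattice and windows of the Penrose tiling. Koivusalo and Lagac\'e \cite{KL} studied the discrepancy of general cut and project sets. Edwin and Lin \cite{EL} treated the circle problem for Fourier quasicrystals, whose spectrum is discrete. We know of no earlier mean square formula about a prescribed centre for an aperiodic multigrid tiling.

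\subsection{Statements of main results}

For $w\ge1$ we consider the following condition.

\medskip\noindent
$(\mathrm D_w)$: For distinct $i,i',l$ and $j\in\Z^3$, the vector $j_1g_i+j_2g_{i'}+j_3g_l$ either vanishes or has length $\gg|j|^{-w}$.

\medskip
By Roth's theorem \cite{Ro}, this holds for all $w>1$ when the $g_l$ have algebraic coordinates. The upper bounds below are uniform in $V\in\X$.

\begin{thm}\label{T1}
Suppose that $(\mathrm D_w)$ holds for some $w<2$. Then for every $V\in\X$ we have
\begin{equation}\label{main}
\int_0^TE^2(R)\,dR=C_VT^2+o(T^2),
\end{equation}
where $C_V$ is given by \eqref{CV}, and $C_{V+y}>0$ for almost all $y\in\R^2$. If all coordinates of the $g_l$ and $v_l$ are algebraic, the error is $O(T^{2-\eta})$ for some $\eta>0$. If they lie in a totally real number field, then $C_V>0$ for every $V\in\X$.
\end{thm}

\begin{thm}\label{T2}
Suppose that $(\mathrm D_w)$ holds for some $w<2$, and let $V\in\X$. If $R$ is uniformly distributed in $[1,T]$, then as $T\to\infty$ the law of $R^{-1/2}E(R)$ converges weakly to a law with mean $0$ and variance $2C_V$.
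\end{thm}

\begin{thm}\label{T3}
For every $n\ge2$ and every $V\in\X_n$, this law has unbounded support.
\end{thm}

\begin{thm}\label{T4}
Suppose that $(\mathrm D_w)$ holds for some $w\ge1$. Then for $V\in\X$ and $R\ge2$ we have
$$E(R)\ll\bigl(R^{13/20}+R^{1-1/w}\bigr)(\log R)^{n-1}.$$
\end{thm}

\begin{cor}\label{C1}
For every rhombic Penrose tiling and every centre there is $C>0$ such that
$$\int_0^TE^2(R)\,dR=CT^2+O(T^{2-\eta}),$$
where $\eta>0$ is absolute. Moreover $E(R)\ll R^{13/20}\log^4R$, while $E(R)\ll R^{1/2}$ is false.
\end{cor}

\begin{thm}\label{T5}
For every $w>2$ there are $g,v$ with $n=3$ satisfying $(\mathrm D_w)$, and $V\in\X(g,v)$, such that
$$\limsup_{T\to\infty}T^{-3+2/w}\int_0^TE^2(R)\,dR>0.$$
\end{thm}

\begin{rem}
Thus the number $2$ in Theorem \ref{T1} cannot be replaced by a larger one, and the exponent in Theorem \ref{T4} is best possible for $w\ge20/7$. We do not treat the mean square at $w=2$. Nor do we prove the pointwise bound $R^{1/2+\varepsilon}$, which for $\X_2$ contains the classical conjecture.
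\end{rem}

\subsection{A remark on the method}

We average the counting function over a very small change of $\gamma$ and bound the difference in mean square. For Dirichlet series, with the average taken in the main variable, this device is due to Tong \cite{To}; a general form is given by Cao, Tanigawa and Zhai \cite{CTZ}. Here it amounts to smoothing a window before Poisson summation, as in \cite{KL,HL}.

The resulting series runs over a lattice of points $(k,s)\in\R^2\times\R^m$, and only $|k|$ acts as a frequency in $R$. Summing absolute values over $s$ loses powers of $\log R$, which an asymptotic formula cannot afford. We remove the loss by noting that a circle has at most two chords equal to a given vector. The frequencies very close to one circle therefore form nearly a Sidon set, and the familiar count of differences saves a power of $|s|$. For Theorem \ref{T4} we use three differencing steps and Poisson summation, in the manner of Titchmarsh and Hua \cite{Hua}, but with the shifts taken in the lattice of dimension $m+2$.

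\subsection{Organization of this paper}

Section 2 reduces the problem to a simpler class of point sets. Section 3 bounds the amplitudes, and Section 4 gives a summation identity. Exponential sums are estimated in Section 5, which leads to a truncated formula in Section 6. The theorems are proved in Sections 7--9, and Section 10 contains examples.

We write $e(t)=e^{2\pi it}$, $\hat F(k)=\int F(x)e(-k\cdot x)\,dx$ and $\sinc t=\sin(\pi t)/(\pi t)$. The dual of a lattice $\Gamma$ is $\Gamma^*$. For the variable $s\in\R^m$, $|s|$ is the maximum norm. The parameter $T$ is large, and $L=\log T$.

\section{A class of more general point sets}

Put $\psi(t)=t-\lfloor t+\frac12\rfloor$.

\medskip\noindent
{\bf Definition.} A \emph{sawtooth lattice of type $w$} is a family of points
\begin{equation}\label{saw}
p(x)=x+c+\sum_{l=1}^m\psi(\alpha_l\cdot x+\beta_l)u_l\qquad(x\in\Gamma),
\end{equation}
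where $\Gamma\subset\R^2$ is a lattice, $m\ge0$, $c,\alpha_l,u_l\in\R^2$, $\beta\in\R^m$, and
\begin{equation}\label{dio}
\dist(j\alpha_l,\Gamma^*)\gg j^{-w}\qquad(j\ge1,\ 1\le l\le m).
\end{equation}
We call $(\Gamma,\alpha,u)$ its \emph{shape} and $(c,\beta)$ its \emph{position}. Its density is that of $\Gamma$.

\medskip
Implied constants may depend on the shape but not on the position. By translating the index $x$ we may take $c$ in a fixed bounded set. The next lemma uses explicit vertex coordinates of the kind given by Naumis and Arag\'on \cite{NA}.

\begin{lem}\label{pieces}
Assume $(\mathrm D_w)$. Every $V\in\X$ is a disjoint union of $O(1)$ sawtooth lattices of type $w$ with $m\le n-2$, each point being listed once. Their shapes lie in a finite set independent of $V$, and their densities add up to \eqref{density}.
\end{lem}

\begin{proof}
Take first a regular multigrid. Fix a linear form which is not constant on any grid line. Each mesh has one corner at which the form is least, and each crossing of two lines is this corner for exactly one mesh. So the vertices correspond bijectively to the crossings.

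The crossings of the $i$th and $i'$th families form a coset $z_0+\Lambda$, where $\Lambda^*=\Z g_i+\Z g_{i'}$. For the mesh belonging to a crossing $z$, the $l$th coefficient in \eqref{vertex} is $g_l\cdot z$ plus a constant if $l\in\{i,i'\}$, and is $\lfloor g_l\cdot z+\gamma_l\rfloor$ otherwise. Since $\lfloor t\rfloor=t-\frac12-\psi(t-\frac12)$, the vertex has the form \eqref{saw} with
\begin{equation}\label{shape}
x=B(z-z_0),\qquad\alpha_l=(B^{\top})^{-1}g_l,\qquad u_l=-v_l\qquad(l\ne i,i').
\end{equation}
For a suitable fixed integer $q$, the terms with $g_l\in\Q g_i+\Q g_{i'}$ are constant on the cosets of $\Gamma=qB\Lambda$. We split into these cosets and absorb those terms in $c$. For the other $l$, condition $(\mathrm D_w)$ gives \eqref{dio}. The density of $B\Lambda$ is $|\det(g_i,g_{i'})|/\det B$.

Now let $V$ be a limit of such sets. Along a subsequence, every $c$ converges and every $\beta_l\in[0,1]$ converges monotonically. Then each $p(x)$ converges. The limit has the form \eqref{saw}, except that $\psi(t)$ may be replaced by its left-continuous version $-\psi(-t)$ for some $l$. This only changes the signs of $\alpha_l,\beta_l,u_l$. The limit points are distinct, because vertices of the tilings are separated by a fixed positive distance.
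\end{proof}

We call these sawtooth lattices the \emph{pieces} of $V$. Until the end of Section 6 we consider one sawtooth lattice, and $E$ and $\rho$ refer to it. Let $\M$ be the set of points $\xi=(k,s)\in\R^2\times\R^m$ with
\begin{equation}\label{dual}
k\in\Gamma^*+\sum_lj_l\alpha_l,\qquad s_l=j_l+k\cdot u_l\qquad(j\in\Z^m).
\end{equation}
It is the image of $\Gamma^*\times\Z^m$ under two shears, so it is a lattice. Different $\xi$ may have the same $k$. Define the amplitudes
$$a(\xi)=\rho\,e(k\cdot c-j\cdot\beta)\prod_{l=1}^m\sinc s_l .$$
Then $a(-\xi)=\overline{a(\xi)}$. If $k=0$ and $\xi\ne0$, then $s\in\Z^m\setminus\{0\}$ and so $a(\xi)=0$.

\section{Some preliminary lemmas}

\begin{lem}\label{mass}
For $J\ge1$, $k_0\in\R^2$ and $0<\eta\le2$ we have
$$\sum_{\substack{|k-k_0|\le1\\|s|\le J}}|a(\xi)|\ll\log^m2J,\qquad
\sum_{\substack{0<|k|\le\eta\\|s|\le J}}|a(\xi)|\ll\eta^{1+1/w}\log^m2J.$$
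\end{lem}

\begin{proof}
A unit cube contains $O(1)$ points of $\M$, and $a(\xi)\ll\prod_l(1+|s_l|)^{-1}$. This gives the first bound.

In the second sum $j\ll J$, and each $j$ occurs $O(1)$ times. If $j_l\ne0$, then $\sinc s_l\ll\eta/|j_l|$. Hence the $j$ with two or more nonzero entries contribute $O(\eta^2\log^m2J)$. The terms with $j=0$ have $k\in\Gamma^*\setminus\{0\}$ and contribute $O(\eta^2)$. If $j_l$ is the only nonzero entry, then $\dist(j_l\alpha_l,\Gamma^*)\le\eta$. By \eqref{dio} the integers with this property, including $0$, are $\gg\eta^{-1/w}$ apart. These terms contribute $O(\eta^{1+1/w}\log2J)$.
\end{proof}

Let $G$ be a smooth function on $\R^m$, supported in a fixed cube and with bounded derivatives of each order. Poisson summation over $\M$ and the rapid decay of $\hat G$ give
\begin{equation}\label{PB}
\sum_{\xi\in\M}f(k)G(s-s_0)\ll\sum_{\nu\in\Z^2}\ \sup_{|x-\nu|\le1}|\hat f(x)|
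\end{equation}
for every Schwartz function $f$ on $\R^2$, uniformly in $s_0$. We fix a smooth radial probability density $\chi$ supported in the unit disc, and put $\chi_h(x)=h^{-2}\chi(x/h)$.

\begin{lem}\label{annulus}
For $r,J\ge1$ we have
$$\sum_{||k|-r|\le r^{-1/3},\ |s|\le J}|a(\xi)|\ll r^{2/3}\log^m2J.$$
\end{lem}

\begin{proof}
We may assume $r\ge10$. Put $h=r^{-1/3}$, and let $f$ be the convolution of $\chi_h$ with the indicator of $||k|-r|\le2h$. Then
$$\hat f(x)\ll\min(rh,r^{1/2}|x|^{-3/2})(1+h|x|)^{-1}.$$
By \eqref{PB}, the number of our $\xi$ with $s$ in a given unit cube is $\ll rh+(r/h)^{1/2}\ll r^{2/3}$. Now sum over the cubes.
\end{proof}

\begin{lem}\label{sidon}
Let $w\le2$, $r>0$, $|k_0|\ll T^{3/4}$, $J\ge1$ and $P=\min(J,T^{1/20})$. Then
$$\sum_{\substack{|k-k_0|\le1,\ ||k|-r|\le1/T\\J\le1+|s|<2J}}|a(\xi)|\ll P^{-1/2}\log^m2J.$$
\end{lem}

\begin{proof}
The case $m=0$ is trivial. Otherwise we may restrict to the terms with $1+|s_l|\ge J$ for one fixed $l$. For all $i$ we have $s_i=j_i+k_0\cdot u_i+O(1)$. Thus $j_i+k_0\cdot u_i\ll J$ and
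$$a(\xi)\ll J^{-1}\prod_{i\ne l}(1+|j_i+k_0\cdot u_i|)^{-1}.$$
Fix $j_i$ for $i\ne l$, and cover the range of $j_l$ by $O(J/P)$ intervals of length $P$. By \eqref{dio}, $k$ now determines $\xi$. It suffices to show that the set $\mathcal A$ of the $k$ arising from one interval has $O(P^{1/2})$ elements.

A difference $d=k'-k$ of two elements of $\mathcal A$ satisfies $|d|\le2$ and lies in $\Gamma^*+t\alpha_l$ for an integer $|t|\le P$. There are $O(P)$ such vectors. By \eqref{dio}, the nonzero ones satisfy
\begin{equation}\label{sep}
|d|\gg P^{-2}\ge T^{-1/10}.
\end{equation}
Fix $d\ne0$, and let $y_1,y_2$ be the components of $y=(k+k')/2$ along $d$ and perpendicular to $d$. Both $|k|^2$ and $|k'|^2$ are $r^2+O(T^{-1/4})$. Hence
$$y\cdot d\ll T^{-1/4},\qquad|y|^2=r^2-|d|^2/4+O(T^{-1/4}).$$
It follows that $y_1\ll T^{-3/20}$, and that $|y_2|$ is determined up to $O(T^{-1/8})$. Both errors are $o(T^{-1/10})$. So by \eqref{sep} there is at most one pair $(k,k')$ for each sign of $y_2$. Therefore $|\mathcal A|(|\mathcal A|-1)\ll P$.
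\end{proof}

Letting $T\to\infty$ for each $J$ and summing over $J=1,2,4,\dots$, we obtain for $w\le2$
\begin{equation}\label{circle}
\sum_{|k|=r,\ |k-k_0|\le1}|a(\xi)|\ll1,\qquad\sum_{|k|=r}|a(\xi)|\ll1+r.
\end{equation}

\section{The summation identity for the error term}

Fix an even smooth probability density $\varphi$ supported in $[-1,1]^m$. For $0<\delta\le\frac12$ let $W_\delta$ be the convolution of $\delta^{-m}\varphi(y/\delta)$ with the indicator of $[-\frac12,\frac12)^m$. For $(x,\nu)\in\Gamma\times\Z^m$ put
\begin{equation}\label{zy}
y_l=\alpha_l\cdot x+\beta_l-\nu_l,\qquad z=x+c+\sum_ly_lu_l.
\end{equation}
For fixed $x$ the weights $W_\delta(y)$ are nonnegative and have sum $1$ over $\nu$. They vanish unless $|z-x-c|\ll1$.

\begin{lem}\label{identity}
For $F\in C_c^\infty(\R^2)$ we have
$$\sum_{x,\nu}F(z)W_\delta(y)=\rho\hat F(0)+\sum_{\xi\in\M,\ k\ne0}a(\xi)\hat\varphi(\delta s)\hat F(k).$$
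\end{lem}

\begin{proof}
The points $(z,y)$ form a lattice of density $\rho$, translated by $(c+\sum\beta_lu_l,\beta)$. Its dual consists of the points $(k,-s)$ with $(k,s)\in\M$. The scalar product of $(k,-s)$ with the translation vector is $k\cdot c-j\cdot\beta$. Since $\hat W_\delta(s)=\hat\varphi(\delta s)\prod\sinc s_l$ is even, the assertion is Poisson's formula.
\end{proof}

Take $\delta=T^{-2w-2}$. By dyadic summation, Lemma \ref{mass} remains true with the weight $|\hat\varphi(\delta s)|$ in place of the condition $|s|\le J$, and with $L^m$ in place of $\log^m2J$. For $1\le K\le T$ define
$$S(R)=\sum_{k\ne0}a(\xi)\hat\varphi(\delta s)\hat\chi(k/K)\frac{RJ_1(2\pi R|k|)}{|k|}.$$
Here $J_1$ is the Bessel function. For all $R,r>0$ it satisfies
\begin{equation}\label{bessel}
\frac{RJ_1(2\pi Rr)}r=\frac{R^{1/2}}{\pi r^{3/2}}\Bigl(\cos\bigl(2\pi Rr-\tfrac{3\pi}4\bigr)+O\bigl(\min(1,(Rr)^{-1})\bigr)\Bigr),
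\end{equation}
and the left side is also $O(R^2)$.

\begin{lem}\label{sandwich}
For $T\le R\le2T$ we have
$$S(R-1/K)-D(R)-O(T/K)\le E(R)\le S(R+1/K)+D(R)+O(T/K),$$
where $0\le D(R)\ll T^{1/2}$ and $\int_T^{2T}D^2(R)\,dR\ll T^{3/2}$.
\end{lem}

\begin{proof}
Let $X_l$ be the set of $x\in\Gamma$ with $|x|\le3T$ and $\dist(\alpha_l\cdot x+\beta_l,\Z+\frac12)\le\delta$. We claim that $X_l$ lies on a line. If not, there are independent differences $x_1,x_2$ of its elements, and integers $n_i$ with $|\alpha_l\cdot x_i-n_i|\le2\delta$. The index $q$ of $\Z x_1+\Z x_2$ in $\Gamma$ is $O(T^2)$. Define $\alpha'$ by $\alpha'\cdot x_i=n_i$. Then $q\alpha'\in\Gamma^*$, and solving the linear system gives $|\alpha_l-\alpha'|\ll\delta T/q$. By \eqref{dio} we get $T^{-2w}\ll\delta T$, which is false.

If $|x|\le3T$ and $x$ lies in no $X_l$, all the weight belonging to $x$ sits at $z=p(x)$. Hence $\sum_{|z|\le R}W_\delta(y)$ differs from $\#\{x:|p(x)|\le R\}$ by at most
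$$D(R):=\#\Bigl\{x\in\bigcup_lX_l:\ ||x|-R|\le C_0\Bigr\}$$
for a suitable constant $C_0$. A line meets this annulus in length $O(T^{1/2})$, and $|X_l|\ll T$. So $D(R)\ll T^{1/2}$ and $\int_T^{2T}D(R)\,dR\ll T$.

Finally let $F_R$ be the convolution of $\chi_{1/K}$ with the indicator of $|z|\le R$. That indicator lies between $F_{R-1/K}$ and $F_{R+1/K}$. Apply Lemma \ref{identity} to these two functions.
\end{proof}

\section{Some estimates for exponential sums}

\subsection{A mean square estimate}

Suppose $1\le w<2$, and put $\kappa=1/w-1/2\in(0,\frac12]$. For $N\in2^{\Z}$ and $J\in\{1,2,4,\dots\}$ define the block
$$\mathcal B(N,J)=\{\xi\in\M:N<|k|\le2N,\ J\le1+|s|<2J\}.$$

\begin{lem}\label{block}
Let $N\le T^{3/4}$, $P=\min(J,T^{1/20})$ and $|t_\xi|\le|a(\xi)||k|^{-3/2}$. Then
$$\frac1T\int_{-3T}^{3T}\Bigl|\sum_{\xi\in\mathcal B(N,J)}t_\xi e(R|k|)\Bigr|^2dR\ll\min(N,N^{-1})^{\kappa/2}P^{-\kappa/4}\log^{2m}2J.$$
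\end{lem}

\begin{proof}
Insert the weight $\sinc^2(R/6T)$ and integrate over $\R$. The left side is then
$$\ll N^{-3}\sum_{\xi'\in\mathcal B(N,J)}|a(\xi')|\sum_{\substack{\xi\in\mathcal B(N,J)\\||k|-|k'||\le1/T}}|a(\xi)|.$$
We omit the factor $\log^{2m}2J$. If $N\ge1$, the annulus is covered by $O(N)$ unit discs, and Lemmas \ref{mass}--\ref{sidon} give
$$N^{-3}\cdot N^2\min(N^{2/3},NP^{-1/2})\le N^{-1/4}P^{-1/8}.$$
If $N<1$, Lemmas \ref{mass} and \ref{sidon} give
$$N^{-3}\cdot N^{3/2+\kappa}\min(N^{3/2+\kappa},P^{-1/2})\le N^{\kappa}P^{-\kappa/4}.$$
In the last step the minimum was bounded by the geometric mean with weights $1-\kappa/2$ and $\kappa/2$.
\end{proof}

\subsection{A pointwise estimate}

\begin{lem}\label{hessian}
Let $\partial_i$ denote differentiation along the unit vector of argument $\theta_i$. The Hessian of $\partial_1\partial_2\partial_3|y|$ is nonsingular at $y=re^{i\theta}\ne0$ whenever $\sin(\theta-\theta_1)\ne0$.
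\end{lem}

\begin{proof}
Put $\Pi(\theta)=\prod_{i=1}^3\sin(\theta-\theta_i)$ and $q=\Pi'$. In polar coordinates,
$$\partial_1\partial_2|y|=r^{-1}\sin(\theta-\theta_1)\sin(\theta-\theta_2),\qquad\partial_1\partial_2\partial_3|y|=-r^{-2}q(\theta).$$
The Hessian determinant of the last function is $r^{-8}(6qq''-12q^2-9q'^2)$.

The trigonometric polynomial $\Pi$ has degree three and six real zeros modulo $2\pi$, counted with multiplicity. By Rolle's theorem so has $q$. As $q(\theta+\pi)=-q(\theta)$, it follows that $q$ is also a constant times a product of three sines. Now $(\log|\sin t|)''<0$. Thus $qq''\le q'^2$, and the determinant is at most $-r^{-8}(12q^2+3q'^2)$.

If the determinant vanishes, then $\Pi'=\Pi''=0$. Since $\Pi\Pi''<\Pi'^2$ wherever $\Pi\ne0$, the point $\theta$ is a triple zero of $\Pi$. This forces $\sin(\theta-\theta_1)=0$.
\end{proof}

\begin{lem}\label{vdc}
Let $U$ be smooth, supported in $\frac12\le|y|\le2$, with bounded derivatives of each order. Let $G$ be as in \eqref{PB}, and let $\omega$ be a unitary character of $\M$. If $R^{3/10}\ll N\ll R^{3/8}$, then
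$$\sum_{\xi\in\M}\omega(\xi)U(k/N)G(s-s_0)e(R|k|)\ll R^{1/16}N^{7/4},$$
uniformly in $\omega$ and $s_0$.
\end{lem}

\begin{proof}
We may assume that $R$ is large and that $U$ is supported in a disc of small fixed radius about a point $y_0$. Call the summand $f(\xi)$. Its support contains $O(N^2)$ points. Write
$$\langle f\rangle=N^{-2}\Bigl|\sum_\xi f(\xi)\Bigr|,\qquad\Delta_hf(\xi)=f(\xi+h)\overline{f(\xi)}.$$
Let $\mathcal C$ be the product of a unit cube in $s$ and a rectangle in $k$ of area $Y$, with sides between $1$ and $N$. By averaging, some translate of $\mathcal C$ contains $\gg Y$ points of $\M$, while $\mathcal C-\mathcal C$ contains $O(Y)$. Shifting the sum by the former points and applying Cauchy's inequality, we get
$$\langle f\rangle^2\ll Y^{-1}+Y^{-1}\sum_h\langle\Delta_hf\rangle .$$
Here $h$ runs over the points of $\M\cap(\mathcal C-\mathcal C)$ whose $k$-component has length at least $10$. The other $O(1)$ points are included in the first term.

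Put $H=(N^4/R)^{1/8}$, so that $H\gg R^{1/40}$ and $H^2=NR^{-1/4}$. Apply the inequality three times, with rectangles $H\times1$, $H\times H$ and $H^2\times H^2$. The long side of the first is taken perpendicular to $y_0$. We obtain
\begin{equation}\label{weyl}
\langle f\rangle^8\ll H^{-4}+\max\langle\Delta_{h_3}\Delta_{h_2}\Delta_{h_1}f\rangle .
\end{equation}
Let $k_i$ be the $k$-component of $h_i$, and put $X=R|k_1||k_2||k_3|/N^2$. The character cancels, and the differenced function is $U_1(k/N)G_1(s-s_0)e(X\phi(k/N))$. Here $U_1,G_1$ have the same properties as $U,G$, and
$$\phi(y)=\int_{[0,1]^3}(\partial_1\partial_2\partial_3|\cdot|)\Bigl(y+N^{-1}\sum t_ik_i\Bigr)dt,$$
with $\partial_i$ taken in the direction of $k_i$. All derivatives of $\phi$ are bounded, and $k_i/N\ll R^{-1/4}$. The angle between $k_1$ and $y_0$ has sine at least $\frac12$ in modulus. By Lemma \ref{hessian} and compactness,
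$$|\nabla\phi(y)-\nabla\phi(y')|\gg|y-y'|$$
on the support of $U_1$, provided that the disc is small enough.

Let $I(x)=\int U_1(y)e(X\phi(y)-Nx\cdot y)\,dy$. Write $|I(x)|^2$ as an integral over $y$ and $t=y'-y$, and integrate by parts in $y$. This gives
$$|I(x)|^2\ll\int_{\R^2}(1+X|t|)^{-3}dt\ll X^{-2}.$$
Also $I(x)\ll(N|x|)^{-3}$ when $N|x|/X$ exceeds a large constant. Hence \eqref{PB} yields
$$\langle\Delta_{h_3}\Delta_{h_2}\Delta_{h_1}f\rangle\ll\frac1X+\frac X{N^2}\ll\frac{N^2}R+\frac{RH^4}{N^4}\ll H^{-4},$$
where we used $N\ll R^{3/8}$. By \eqref{weyl}, the original sum is $O(N^2H^{-1/2})$.
\end{proof}

\section{The truncated formula for the error term}

For $M\ge1$ let $\M_M$ be the finite union of the blocks $\mathcal B(N,J)$ with $1/M\le N\le M$ and $J\le M$. Define
$$Q_M(R)=\frac1\pi\sum_{\xi\in\M_M}\frac{a(\xi)}{|k|^{3/2}}\cos\Bigl(2\pi R|k|-\frac{3\pi}4\Bigr).$$
This function is real. For $w<2$, Lemma \ref{mass} gives
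\begin{equation}\label{absolute}
\sum_{\xi\in\M_M}|a(\xi)||k|^{-3/2}\ll M,\qquad Q_M'(R)\ll M^2.
\end{equation}

\begin{thm}\label{T6}
Let $1\le w<2$ and $1\le M\le T^{1/20}$. Then
$$\int_T^{2T}|E(R)-R^{1/2}Q_M(R)|^2dR\ll T^2M^{-\kappa/5}.$$
\end{thm}

\begin{proof}
Take $K=T^{2/3}$, and write $\|f\|^2=T^{-1}\int_{T/2}^{3T}|f|^2$. By \eqref{bessel} and the weighted form of Lemma \ref{mass}, for $T/2\le R\le3T$,
$$\frac{S(R)}{R^{1/2}}=\frac1\pi\sum_{k\ne0}\frac{a(\xi)}{|k|^{3/2}}\hat\varphi(\delta s)\hat\chi(k/K)\cos\Bigl(2\pi R|k|-\frac{3\pi}4\Bigr)+O(T^{-\kappa}L^m).$$
The blocks with $N>T^{3/4}$ contribute $O(T^{-1})$, by the decay of $\hat\chi$. On $\M_M$ we have $\hat\varphi(\delta s)\hat\chi(k/K)=1+O(M/K)$, so these terms give $Q_M(R)+O(M^2/K)$. By Lemma \ref{block}, each remaining block has norm
$$\ll\min(N,N^{-1})^{\kappa/4}\min(J,T^{1/20})^{-\kappa/8}(1+\delta J)^{-1}\log^m2J.$$
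In such a block $\max(N,N^{-1},J)>M$. The sum of these norms is therefore
$$\ll M^{-\kappa/8}\log^m2M+T^{-\kappa/160}L^{m+1}.$$
Since $T^{-\kappa/200}\le M^{-\kappa/10}$, we conclude that
$$\|S(R)-R^{1/2}Q_M(R)\|\ll T^{1/2}M^{-\kappa/10}.$$
By \eqref{absolute}, changing $R$ by $1/K$ changes $R^{1/2}Q_M(R)$ by $O(1)$. The theorem now follows from Lemma \ref{sandwich}.
\end{proof}

\section{The proof of Theorem \ref{T1}}

We return to $V\in\X$. Sums over $\xi$ now run over all pieces of $V$, and $Q_M$ is the sum of the corresponding functions. Theorem \ref{T6} remains true by Lemma \ref{pieces}. Let $\mathcal K\subset\R^2$ be the group generated by all the frequencies $k$. It is finitely generated. For $k_0\ne0$ and $r>0$ put
\begin{equation}\label{CV}
b(k_0)=\sum_{\xi:\,k=k_0}a(\xi),\qquad A(r)=\sum_{|k|=r}b(k),\qquad C_V=\frac1{4\pi^2}\sum_{r>0}\frac{A(r)^2}{r^3}.
\end{equation}
By \eqref{circle} the first two series converge absolutely, and $b(k)\ll1$. The numbers $A(r)$ are real.

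\subsection{The asymptotic formula}

Define $A_M(r)$ and $C_M$ in the same way, using only the $\xi$ which occur in $Q_M$. Then $A_M(r)\to A(r)$. Apply Theorem \ref{T6} with $M$ and with $M'>M$, and let $T\to\infty$. Parseval's formula for the trigonometric polynomial $Q_{M'}-Q_M$ gives
$$\sum_r(A_{M'}(r)-A_M(r))^2r^{-3}\ll M^{-\kappa/5}.$$
By Fatou's lemma,
\begin{equation}\label{fatou}
\sum_r(A(r)-A_M(r))^2r^{-3}\ll M^{-\kappa/5}.
\end{equation}
Thus $C_V\ll1$ and $C_M=C_V+O(M^{-\kappa/10})$.

Let $d_M$ be the least positive distance between two of the numbers $0$, $1$ and $|k|$, where $\xi\in\M_M$ and all shapes in Lemma \ref{pieces} are allowed. By \eqref{absolute},
$$\int_T^{2T}RQ_M^2(R)\,dR=3C_MT^2+O(TM^2/d_M).$$
Theorem \ref{T6} and Cauchy's inequality now give
$$\int_T^{2T}E^2(R)\,dR=3C_VT^2+O(T^2M^{-\kappa/10}+TM^2/d_M).$$
Letting $M$ tend to infinity slowly and summing over dyadic intervals, we obtain \eqref{main}.

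In the algebraic case, each $k$ in $Q_M$ is a combination of fixed algebraic vectors with integer coefficients $O(M)$. Taking norms of $|k|^2-|k'|^2$, we find that $d_M\gg M^{-C}$ for some $C$. A small power of $T$ may then be chosen for $M$, which gives the error $O(T^{2-\eta})$.

\subsection{Positivity of the constant}

\begin{lem}\label{average}
Let $\sigma:\mathcal K\to\R^d$ be a homomorphism whose graph $\{(k,\sigma k)\}$ is discrete. There is a positive measure $\mu_\sigma$ on $\R^2$, locally finite and of infinite total mass, such that
\begin{equation}\label{musigma}
\int F\,d\mu_\sigma=\rho\hat F(0)+\sum_{k\in\mathcal K\setminus\{0\}}b(k)e^{-\pi|\sigma k|^2}\hat F(k)\qquad(F\in C_c^\infty(\R^2)).
\end{equation}
It has the following properties.
\begin{enumerate}
\item[\rm(i)] There is a radial $F$ with $\hat F(0)>0$ such that $\int F\,d\mu_{\epsilon\sigma}\to0$ as $\epsilon\downarrow0$.
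\item[\rm(ii)] Suppose that for every piece the linear extension of $\xi\mapsto\sigma k$ to $\R^{2+m}$ vanishes on $s=0$. Then $\mu_\sigma$ is purely atomic.
\end{enumerate}
\end{lem}

\begin{proof}
For each piece, $(k,j)$ are linear coordinates on $\R^{2+m}$. So for $\tau\in\R^d$ we can write
$$\tau\cdot\sigma k=k\cdot c_\tau-j\cdot\beta_\tau\qquad(\xi\in\M),$$
with $c_\tau,\beta_\tau$ linear in $\tau$. Moving the piece to the position $(c+c_\tau,\beta+\beta_\tau)$ multiplies $a(\xi)$ by $e(\tau\cdot\sigma k)$. Apply Lemma \ref{identity} in this position, sum over the pieces, and integrate against $e^{-\pi|\tau|^2}d\tau$.

Now let $\delta\to0$. The right side tends to that of \eqref{musigma} by dominated convergence, in view of \eqref{circle} and the discreteness of the graph. On the left, $W_\delta$ converges pointwise to a function $W_0$ supported in $[-\frac12,\frac12]^m$. The sum over $x,\nu$ has a bounded number of nonzero terms, uniformly in the position. Hence \eqref{musigma} holds when $\mu_\sigma$ is the Gaussian average of the measures that give mass $W_0(y)$ to each point $z$. Each of these measures has mass at least $1$ in every disc of some fixed radius.

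For (i), the points $z$ with $y\in[-1,1]^m$, taken at $\tau=0$, form a locally finite set. Choose a radial $F\ge0$, not identically zero, whose support avoids this set. Then $\sum F(z)W_0(y)=0$ for all small $\tau$, and (i) follows by dominated convergence.

In case (ii) we have $\tau\cdot\sigma k=t\cdot s$ for some $t\in\R^m$. Thus $c_\tau=\sum t_lu_l$ and $\beta_\tau=-t$. By \eqref{zy} the points $z$ do not depend on $\tau$, so $\mu_\sigma$ is carried by a countable set.
\end{proof}

By (i) and \eqref{musigma}, for small $\epsilon>0$ we have
\begin{equation}\label{nonzero}
\sum_{k\ne0}b(k)e^{-\pi\epsilon^2|\sigma k|^2}\hat F(k)\ne0 .
\end{equation}
Taking for $\sigma$ an isomorphism of $\mathcal K$ onto $\Z^d$, we see that $b(k_0)\ne0$ for some $k_0\ne0$. For the translate $V+y$, the number $A(|k_0|)$ becomes $\sum_{|k|=|k_0|}b(k)e(k\cdot y)$. This real analytic function of $y$ is not identically zero. Therefore $C_{V+y}>0$ for almost all $y$.

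If the coordinates lie in a totally real field $\mathbb F$, then $\mathcal K\subset\mathbb F^2$. Let $\sigma k$ consist of all conjugates of both coordinates of $k$. The image is discrete, and $|\sigma k|^2=\operatorname{Tr}_{\mathbb F/\Q}|k|^2$ depends only on $|k|$. So does $\hat F(k)$. By \eqref{nonzero} some $A(r)$ is nonzero, and $C_V>0$. This proves Theorem \ref{T1}.

\section{Proofs of Theorem \ref{T2} and Theorem \ref{T3}}

\subsection{Proof of Theorem \ref{T2}}

The passage from mean square approximation to a limit law is as in \cite{HB,Bl}. Let $\mathcal R$ be a countable subgroup of $\R$ containing all the numbers $|k|$. Give it the discrete topology, and let $\mathbb G$ be its compact dual, with Haar probability measure. Replacing $e(rR)$ by the character $r$ of $\mathbb G$ turns $Q_M$ into a function on $\mathbb G$. Its moments are the mean values of the powers of $Q_M(R)$. As $Q_M$ is bounded, its law on $\mathbb G$ is the limit law of $Q_M(R)$.

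By \eqref{fatou} these functions converge in $L^2(\mathbb G)$ to a function $f$ of mean $0$ and variance $2C_V$. Theorem \ref{T6} gives
$$\limsup_{T\to\infty}\frac1T\int_1^T|R^{-1/2}E(R)-Q_M(R)|^2dR\ll M^{-\kappa/5}.$$
Testing against bounded Lipschitz functions and letting $M\to\infty$, we find that the law of $R^{-1/2}E(R)$ tends to that of $f$.

\subsection{Proof of Theorem \ref{T3}}

Like Ingham \cite{In} in the classical case, we use the linear independence of square roots. We show that if $f$ were bounded, a certain atomic measure would have a continuous radial counting function.

Put $\zeta=e^{\pi i/n}$ and $\mathbb F=\Q(\zeta+\bar\zeta)$. Here $B$ is multiplication by $n/2$, so $\mathcal K\subset q^{-1}\Z[\zeta]$ for some integer $q$. Let $\sigma=(\sigma_h)$, where $\sigma_h\zeta=\zeta^h$, $1<h<n$ and $(h,2n)=1$. Its graph is discrete, and
$$e^{-\pi|\sigma k|^2}=\Psi(|k|),\qquad\text{where}\quad\Psi(r):=\exp\Bigl(-\pi\sum_h\sigma_h(r^2)\Bigr).$$

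\emph{Step 1: $\mu_\sigma$ is purely atomic.} Take a piece belonging to $i,i'$, and let $I$ be the set of $l$ with $\zeta^l\notin\Q\zeta^i+\Q\zeta^{i'}$. By \eqref{shape} and \eqref{dual}, there are linear coordinates $t_l$, $l\in I\cup\{i,i'\}$, which are rational on $\M$ and satisfy
$$\tfrac n2k=\sum_lt_l\zeta^l,\qquad\pm s_l=t_l-k\cdot\zeta^l\quad(l\in I).$$
Put $t_l=0$ for the remaining $l$. The linear extension of $\frac n2\sigma_hk$ is $\sum t_l\zeta^{hl}$.

Now let the $t_l$ be real, with $s=0$. Since $\frac n2k=\sum(k\cdot\zeta^l)\zeta^l$, we have $\sum(t_l-k\cdot\zeta^l)\zeta^l=0$. This relation involves only vectors in $\Q\zeta^i+\Q\zeta^{i'}$. It is therefore a real combination of rational relations, and it remains true with $\zeta^{hl}$ in place of the vectors $\zeta^l$. Hence
$$\sum_lt_l\zeta^{hl}=\sum_l(k\cdot\zeta^l)\zeta^{hl}=\frac12\sum_{l=1}^n\bigl(k\zeta^{(h-1)l}+\bar k\zeta^{(h+1)l}\bigr)=0,$$
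because $\zeta^{h\pm1}$ are $n$th roots of unity different from $1$. So Lemma \ref{average}(ii) applies.

\emph{Step 2: independent parts.} Let $\mathcal R_1,\mathcal R_2,\dots$ be the distinct sets $\mathbb F|k|$ with $0\ne k\in\mathcal K$. Square roots from different square classes of $\mathbb F$ are linearly independent over $\mathbb F$. We may thus take $\mathcal R=\bigoplus\mathcal R_\nu$ and $\mathbb G=\prod\mathbb G_\nu$. Then $f=\sum f_\nu$ in $L^2$, where $f_\nu$ depends only on the $\nu$th coordinate and has mean zero.

Suppose that $f$ is bounded. Finite sums of the $f_\nu$ are conditional expectations of $f$, so they are bounded by $\|f\|_\infty$. By independence their essential suprema add, and so do their essential infima. Consequently
\begin{equation}\label{sup}
\sum_\nu\|f_\nu\|_\infty\le2\|f\|_\infty .
\end{equation}
Consider the series
$$\tilde f_\nu(R)=\frac1\pi\sum_{0<r\in\mathcal R_\nu}\frac{A(r)\Psi(r)}{r^{3/2}}\cos\Bigl(2\pi rR-\frac{3\pi}4\Bigr).$$
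We claim that it converges absolutely. If $k\bar k=r^2$, the ideal $(qk)$ divides $(q^2r^2)$. Two such $k$ with the same ideal differ by a unit whose conjugates all have modulus $1$, and hence by a root of unity. The divisor bound and $b(k)\ll1$ give $A(r)\ll(1+r+|\sigma k|)^\varepsilon$. Taking norms gives
\begin{equation}\label{liou}
|k|^{-1}\ll(1+|\sigma k|)^n .
\end{equation}
Fix a radius $r_0\in\mathcal R_\nu$. The radii in $\mathcal R_\nu$ have the form $tr_0$, with $t$ in a fixed fractional ideal of $\mathbb F$, and
\begin{equation}\label{gauss}
\Psi(tr_0)=\exp\Bigl(-\pi\sum_h\sigma_h(r_0^2)\sigma_h(t)^2\Bigr),\qquad\sigma_h(r_0^2)>0.
\end{equation}
The points $(t,\sigma t)$ form a lattice. So the terms with $x<r\le x+1$, $x\ge0$, contribute $O_\nu((1+x)^{-3/2+\varepsilon})$ in absolute value. This proves the claim.

By \eqref{gauss}, $\Psi$ is positive definite on $\mathcal R_\nu$. By Bochner's theorem it is the Fourier transform of a probability measure on $\mathbb G_\nu$. The convolution of $f_\nu$ with this measure has an absolutely convergent Fourier series, and its pullback to $\R$ is $\tilde f_\nu$. Hence $\sup|\tilde f_\nu|\le\|f_\nu\|_\infty$. By \eqref{sup}, the function $\tilde f=\sum\tilde f_\nu$ is continuous on $\R$.

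\emph{Step 3: a contradiction.} Apply \eqref{musigma} to the function $F_R$ from the proof of Lemma \ref{sandwich}, and insert \eqref{bessel}. As a function of $|k|$, $\hat\chi(k/K)$ is the Fourier transform of the one-dimensional marginal of $\chi_{1/K}$. So the cosine terms give $R^{1/2}$ times the convolution of $\tilde f$ with this marginal. This tends to $R^{1/2}\tilde f(R)$ as $K\to\infty$. The remainders are dominated by a constant times
$$R^{-1/2}\sum_{k\ne0}|b(k)|e^{-\pi|\sigma k|^2}|k|^{-5/2},$$
which converges by \eqref{liou}. Their sum therefore tends to a continuous function of $R>0$.

It follows that the monotone function $\mu_\sigma(\{|z|\le R\})$ agrees with a continuous function outside a countable set of $R>0$. It is then continuous for $R>0$. But $\mu_\sigma$ is purely atomic, locally finite and of infinite mass, so it has an atom away from the origin. This contradiction proves Theorem \ref{T3}.

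\section{Proofs of Theorem \ref{T4} and Theorem \ref{T5}}

\subsection{Proof of Theorem \ref{T4}}

It suffices to treat one piece. Take $K=T^{7/20}$ in Lemma \ref{sandwich}. We must bound $S(R)$ for $T/2\le R\le3T$. By Lemma \ref{mass}, the terms with $|k|\le2$ contribute
$$\ll L^m\sum_{\eta=2,1,\frac12,\dots}\eta^{1+1/w}\min(T^2,T^{1/2}\eta^{-3/2})\ll(T^{1/2}+T^{1-1/w})L^{m+1}.$$
For $|k|\ge1$ the remainder in \eqref{bessel} contributes $O(1)$. Divide the cosine terms smoothly into dyadic ranges $|k|\asymp N$. By Lemma \ref{mass}, one range contributes
$$\ll T^{1/2}N^{1/2}(1+N/K)^{-40}L^m.$$
Summed over $N\le T^{3/10}$ and $N\ge T^{3/8}$, this is $O(T^{13/20}L^m)$.

For the other $N$, use a smooth partition of unity in $s$ centred at the points $s_0\in\Z^m$. Near $s_0$, all derivatives of $\hat\varphi(\delta s)\prod\sinc s_l$ are
$$\ll(1+\delta|s_0|)^{-1}\prod_l(1+|s_{0,l}|)^{-1},$$
and these bounds have sum $O(L^m)$. The derivatives of $\hat\chi(Ny/K)$ on $\frac12\le|y|\le2$ are $O((1+N/K)^{-1})$. The factor $e(k\cdot c-j\cdot\beta)$ is a character of $\M$. So Lemma \ref{vdc} and its complex conjugate bound the range by
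$$\ll T^{9/16}N^{1/4}(1+N/K)^{-1}L^m.$$
The sum over $N$ is $\ll T^{9/16}K^{1/4}L^m=T^{13/20}L^m$. Since $T/K=T^{13/20}$ and $m\le n-2$, the theorem follows.

\subsection{Proof of Theorem \ref{T5}}

Choose $\lambda\in(0,\frac12)$ whose continued fraction denominators satisfy $q_{i+1}\asymp q_i^w$. Then $\dist(j\lambda,\Z)\gg j^{-w}$, and infinitely many convergents $a/q$ satisfy $0<\eta:=q\lambda-a\asymp q^{-w}$. Put $\theta=\lambda/(1-2\lambda)$ and
$$g_1=v_1=(1,0),\quad g_2=v_2=(0,1),\quad g_3=-(\theta,\theta),\quad v_3=-(1,1)/\sqrt2 .$$
Condition $(\mathrm D_w)$ holds, because $(1-2\lambda)(j_i-j_3\theta)=j_i-(2j_i+j_3)\lambda$ for $i=1,2$.

Take $\gamma=(0,0,(2\theta+1)\gamma')$ regular. The integer vector $(n_1+t,n_2+t,t)$ occurs in \eqref{vertex} exactly when $0<\gamma'-\lambda(n_1+n_2)-t<1$. Let $\gamma'\uparrow1$ and translate. With $u=v_1+v_2+v_3$, we obtain
$$V=\{(n_1,n_2)-(\lfloor\lambda(n_1+n_2)\rfloor+\tfrac12)u:\ n_1,n_2\in\Z\}\in\X .$$
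The points with $n_1+n_2=\ell$ are spaced $\sqrt2$ apart on a line whose signed distance from the origin is
$$b\ell+|u|(\{\lambda\ell\}-\tfrac12),\qquad b=2^{-1/2}-\lambda|u|>0 .$$
In particular $\rho=1/(\sqrt2b)$. Let $\Phi(t)=e^{-\pi t^2}$. Poisson summation along each line, followed by Taylor's formula and Poisson summation in $\ell$, gives
$$\Theta(T):=\sum_{p\in V}\Phi(|p|/T)-\rho T^2=\sqrt2|u|\sum_{\ell\ge1}\Phi'(b\ell/T)(\{\lambda\ell\}-\tfrac12)+O(1).$$

For $1\le\ell\le Y$ we have $0\le\lfloor\lambda\ell\rfloor-\lfloor a\ell/q\rfloor\le\lfloor\{a\ell/q\}+Y\eta/q\rfloor$. The last expression has sum $\lfloor Y\eta\rfloor$ over a period. Comparing $\lambda$ with $a/q$, we get for all $Y>0$
$$\sum_{1\le\ell\le Y}(\{\lambda\ell\}-\tfrac12)=-\frac Y{2q}+O(q+Y^2\eta/q).$$
As $\int_0^\infty t\Phi''(t)\,dt=1$, partial summation yields
$$\Theta(T)=\frac{|u|T}{\sqrt2bq}+O(q+T^2\eta/q).$$
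Take $T=\epsilon/\eta$ with $\epsilon$ small and fixed. Since $w>2$, we have $q=o(T/q)$. Thus $\Theta(T)\gg T/q\asymp T^{1-1/w}$ for a sequence of $T$ tending to infinity. On the other hand,
$$\Theta(T)=2\pi T^{-2}\int_0^\infty E(R)R\,\Phi(R/T)\,dR.$$
If $\int_0^TE^2=o(T^{3-2/w})$, then Cauchy's inequality on dyadic intervals gives $\Theta(T)=o(T^{1-1/w})$. This contradiction proves the theorem.

\section{Some applications of our main results}

\subsection{Symmetric tilings}

{\bf Example 1:} Penrose tilings. For $\X_5$ the coordinates are totally real, and \eqref{density} gives
$$\rho=\tfrac45\bigl(\sin\tfrac\pi5+\sin\tfrac{2\pi}5\bigr)=1.231\ldots,$$
in agreement with \cite{HL}. Theorems \ref{T1}--\ref{T4} apply with $w=3/2$, which proves Corollary \ref{C1}. The limit law has mean zero and positive variance. So for some $c>0$, each of the inequalities $E(R)>cR^{1/2}$ and $E(R)<-cR^{1/2}$ holds on a set of positive lower density.

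\begin{rem}\label{gap}
A Penrose vertex set is a union of four model sets with pentagonal windows. In the version of \cite{HL} available to us, \eqref{HLbound} is deduced from the same bound for each model set, uniformly in the position of its closed window. That intermediate bound cannot hold. The underlying module is $(1-\zeta_5)\Z[\zeta_5]$, with $\zeta_5=e^{2\pi i/5}$, and each edge of the window is parallel to the internal image of a nonzero element $x_0$ of it. Place the midpoint of the edge at the origin. Then the images of the points $tx_0$ lie on the edge for all $t\in\Z[\frac{1+\sqrt5}2]$ with small conjugate. There are $\gg R$ such points in the disc. A sufficiently small shift of the window removes all of them and adds none. Cancellation between the four windows is therefore needed. Our proof does not separate them, and Theorem \ref{T4} shows in particular that \eqref{HLbound} is true.
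\end{rem}

\noindent
{\bf Example 2:} Other symmetries. The conclusions of Example 1 hold for every $V\in\X_n$, with the pointwise bound $R^{13/20}(\log R)^{n-1}$. This covers the Ammann--Beenker tilings, the generalized Penrose tilings, and the rhombus tilings with sevenfold or higher symmetry.

\subsection{Tilings without symmetry}

{\bf Example 3:} Generic multigrids. Write $g_l=xg_i+yg_{i'}$. The set of $(x,y)$ modulo $\Z^2$ for which $jx$ and $jy$ are both within $1/j$ of integers has measure $O(j^{-2})$. By the Borel--Cantelli lemma, $(\mathrm D_1)$ holds for almost all $(g_1,\dots,g_n)$. For these grids, Theorems \ref{T1} and \ref{T2} and the bound $E(R)\ll R^{13/20}(\log R)^{n-1}$ hold for every admissible choice of edges, every $\gamma$ and every centre.

\begin{thebibliography}{99}

\bibitem{Be} F. P. M. Beenker, Algebraic theory of non-periodic tilings of the plane by two simple building blocks: a square and a rhombus, TH Report 82-WSK-04, Eindhoven, 1982.

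\bibitem{Bl} P. M. Bleher, On the distribution of the number of lattice points inside a family of convex ovals, Duke Math. J. 67 (1992), 461--481.

\bibitem{dB1} N. G. de Bruijn, Algebraic theory of Penrose's non-periodic tilings of the plane I, II, Indag. Math. 43 (1981), 39--52, 53--66.

\bibitem{dB2} N. G. de Bruijn, Dualization of multigrids, J. Physique 47 (1986), Colloque C3, 9--18.

\bibitem{CTZ} X. Cao, Y. Tanigawa and W. Zhai, On the Tong-type identity and the mean square of the error term for an extended Selberg class, arXiv preprint, 2015.

\bibitem{Cr} H. Cram\'er, \"Uber zwei S\"atze des Herrn G. H. Hardy, Math. Z. 15 (1922), 201--210.

\bibitem{EL} R. A. Edwin and A. Lin, The Gauss circle problem and Fourier quasicrystals, arXiv:2412.05485.

\bibitem{GR} F. G\"ahler and J. Rhyner, Equivalence of the generalised grid and projection methods for the construction of quasiperiodic tilings, J. Phys. A 19 (1986), 267--277.

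\bibitem{Har} G. H. Hardy, On Dirichlet's divisor problem, Proc. London Math. Soc. (2) 15 (1916), 1--25.

\bibitem{HL} A. Haynes and C. Lutsko, The Gauss circle problem for Penrose tilings, arXiv:2512.21444.

\bibitem{HB} D. R. Heath-Brown, The distribution and moments of the error term in the Dirichlet divisor problem, Acta Arith. 60 (1992), 389--415.

\bibitem{Hua} L.-K. Hua, The lattice-points in a circle, Quart. J. Math. Oxford 13 (1942), 18--29.

\bibitem{Hux} M. N. Huxley, Exponential sums and lattice points III, Proc. London Math. Soc. (3) 87 (2003), 591--609.

\bibitem{In} A. E. Ingham, On two classical lattice point problems, Proc. Cambridge Philos. Soc. 36 (1940), 131--138.

\bibitem{KL} H. Koivusalo and J. Lagac\'e, with M. Bj\"orklund and T. Hartnick, Sharp density discrepancy for cut and project sets: an approach via lattice point counting, arXiv:2401.01803.

\bibitem{NA} G. G. Naumis and J. L. Arag\'on, Analytic expressions for the vertex coordinates of quasiperiodic lattices, Z. Kristallogr. 218 (2003).

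\bibitem{Ro} K. F. Roth, Rational approximations to algebraic numbers, Mathematika 2 (1955), 1--20.

\bibitem{To} K.-C. Tong, On divisor problems II, III, Acta Math. Sinica 6 (1956), 139--152, 515--541.

\end{thebibliography}

\end{document}
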